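\documentclass[reqno, 11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Sieving the indices of a strong divisibility sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Browning--Verzobio lower bound for the number of terms of a strong divisibility sequence that are free of small prime factors. The proof needs no hypothesis on the ranks of apparition, and a variant shows that the sequence $x_n=n$ is the worst case. We also give a direct proof of their theorem on the density of prime terms.
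\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sequences of exponential growth usually lie beyond the reach of sieve methods, but more can be said when the divisibility of a term is governed by its index. A sequence of positive integers $\{x_n\}_{n\in\NN}$ is a {\em strong divisibility sequence} (SDS) if
$$
\gcd(x_m,x_n)=x_{\gcd(m,n)}
$$
for all $m,n\in\NN$. The Fibonacci numbers, the Mersenne numbers and elliptic divisibility sequences all have this property. Following Browning and Verzobio \cite{BV}, we normalise every SDS so that $x_1=1$. Our concern is with the set
$$
A(N,z)=\{n\leq N: p\mid x_n\implies p>z\},
$$
where $p$ always denotes a prime.

\begin{definition}
For $d\in\NN$, the {\em rank of apparition} $m_d$ is the least $n\in\NN$ with $d\mid x_n$. When $d$ divides no term, we set $m_d=\infty$ and $1/m_d=0$.
\end{definition}

We first describe the earlier work that is closest to ours. Results in \cite{BV} are numbered as in the arXiv version.

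\subsubsection*{Sieving the terms}
Suppose that there exists $\alpha>0$ such that $m_p<p^\alpha$ for all but finitely many $p$. Under this hypothesis, it is shown in \cite[Theorem~1.2]{BV} that
\begin{equation}\label{eq:BV}
\#A\left(N,\tfrac12(\log N)(\log\log N)\right)\gg \frac{N}{\log\log N}.
\end{equation}
The proof applies inclusion--exclusion to the prime factors of $x_n$. This produces the main term $NM(\Pi)$, where $\Pi$ is the product of the sieving primes and
$$
M(\Pi)=\sum_{d\mid \Pi}\frac{\mu(d)}{m_d}.
$$
Since $m_d$ need not be multiplicative, most of the work goes into bounding this sum from below \cite[Lemmas~2.3--2.7]{BV}. After the primes with $m_p=\infty$ are discarded, a second inclusion--exclusion rewrites $M(\Pi)$ as a sum of non-negative terms, one of which is $\varphi(m_\Pi)/m_\Pi$. The hypothesis then limits the size of $m_\Pi$, so that the minimal order of $\varphi$ can be invoked.

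\subsubsection*{Sets of multiples}
The indices missing from $A(N,z)$ are the multiples of the numbers $m_p$ with $p\leq z$. Heilbronn \cite{H} and Rohrbach \cite{R} proved that the integers divisible by none of $a_1,\dots,a_k$ have density at least $\prod_i(1-1/a_i)$, and Sanna and Tron \cite{ST} have used this inequality in connection with the ranks of apparition of the Fibonacci sequence. Deeper facts about sets of multiples, including a variant of a theorem of Ruzsa and Tenenbaum \cite{RT}, underlie Bettin's appendix to \cite{BV}. We shall not need any of these results.

\medskip

Our approach is to select {\em one} prime factor of each $m_p$ and to sieve the indices by the selected primes. The density function is then multiplicative. Moreover, only the number of selected primes matters, since enlarging a sieving prime can only help. Write $V(z)=\prod_{p\leq z}(1-1/p)$ and let $\pi(z)$ count the primes up to $z$.

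\begin{theorem}\label{thm:main}
For every SDS and all $N,z\geq 1$, we have
\begin{equation}\label{eq:main}
\#A(N,z)\geq NV(z)-2^{\pi(z)}.
\end{equation}
In particular, \eqref{eq:BV} holds for every SDS and all $N\geq 3$, with an absolute implied constant.
\end{theorem}

This contains \cite[Theorem~1.2]{BV} and shows that its hypothesis can be dropped. There are natural sequences for which that hypothesis fails. For example, let $x_1=1$ and $x_{n+1}=x_n^2+1$. Then $x_{m+n}\equiv x_n \bmod{x_m}$, so this is a SDS by the Euclidean algorithm, but $m_p=\infty$ for every $p\equiv 3\bmod 4$.

Passing to the indices has precedents in \cite{BV}. The upper bound in \cite[Theorem~1.4]{BV} is proved in this way, and the term $\varphi(m_\Pi)/m_\Pi$ above is the density of the indices coprime to $m_\Pi$. What we add is the choice of a single prime for each $p$, made before any sieving takes place.

The lower bound for $M(\Pi)$ in \cite[Theorem~1.7]{BV} now becomes a consequence of the count, and it takes a sharp form.

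\begin{corollary}\label{cor:M}
Let $z\geq 2$ and $\Pi_z=\prod_{p<z}p$. For every SDS, we have
$$
M(\Pi_z)\geq \prod_{p<z}\left(1-\frac1p\right)\gg\frac1{\log z}.
$$
\end{corollary}

The first inequality is an equality for $x_n=n$. Our next result shows that this sequence is extremal for every $N$ and $z$. Let $\Phi(N,z)$ be the number of positive integers $n\leq N$ with no prime factor $p\leq z$.

\begin{theorem}\label{thm:extremal}
For every SDS and all $N,z\geq 1$, we have $\#A(N,z)\geq \Phi(N,z)$. In particular,
$$
\#A(N,z)\gg\frac{N}{\log z}
$$
for $2\leq z\leq N/2$, with an absolute implied constant.
\end{theorem}

Finally, we turn to the prime terms of a SDS. Let $\omega(n)$ denote the number of distinct prime factors of $n$.

\begin{theorem}\label{thm:primes}
Let $\{x_n\}_{n\in\NN}$ be a SDS for which $\{n\in\NN:x_n=1\}$ has density $0$. Then $\{n\in\NN:\omega(x_n)<k\}$ has density $0$ for every $k\in\NN$.
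\end{theorem}

The case $k=2$ shows that the indices of the prime terms have density $0$, which is \cite[Theorem~1.5]{BV}. Here the gain lies in the proof, where a first moment estimate takes the place of Bettin's appendix.

Theorem~\ref{thm:main} and Corollary~\ref{cor:M} are proved in Section~\ref{sec:EL}, which is all that is needed for \eqref{eq:BV}. Theorems~\ref{thm:extremal} and~\ref{thm:primes} are treated in Sections~\ref{sec:compare} and~\ref{sec:primes}, respectively. The only results that we quote are elementary estimates of Chebyshev and Mertens, for which we refer to \cite[Section~2.2]{MV}.

\section{Eratosthenes--Legendre sieve on the indices}\label{sec:EL}

Let $p_1<p_2<\cdots$ be the primes. We shall use Chebyshev's bound $\pi(z)\leq 2z/\log z$, for large $z$, and Mertens' estimate $V(z)\asymp 1/\log z$, for $z\geq 2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $p\leq z$ with $m_p<\infty$, choose a prime $q_p\mid m_p$. This is possible because $x_1=1$ forces $m_p>1$. Let $Q$ be the product of the distinct primes chosen, so that $\omega(Q)\leq\pi(z)$.

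If $p\leq z$ divides $x_n$, then it divides $\gcd(x_n,x_{m_p})=x_{\gcd(n,m_p)}$. The minimality of $m_p$ gives $m_p\mid n$, and so $q_p\mid n$. Hence
\begin{equation}\label{eq:incl}
\{n\leq N:\gcd(n,Q)=1\}\subseteq A(N,z),
\end{equation}
and inclusion--exclusion yields
$$
\#A(N,z)\geq\sum_{d\mid Q}\mu(d)\left\lfloor\frac Nd\right\rfloor
\geq N\prod_{p\mid Q}\left(1-\frac1p\right)-2^{\omega(Q)}.
$$
The product has at most $\pi(z)$ factors, and the $i$th smallest prime dividing $Q$ is at least $p_i$. Thus the product is at least $V(z)$, which proves \eqref{eq:main}.

Now take $z=\frac12(\log N)(\log\log N)$ with $N$ large, so that $\log N\leq z\leq(\log N)^2$. Then $\pi(z)\leq 2z/\log z\leq\log N$ and $V(z)\gg1/\log\log N$. Since $\log 2<1$, we obtain
$$
\#A(N,z)\geq NV(z)-N^{\log 2}\gg\frac N{\log\log N}.
$$
For bounded $N\geq 3$ it is enough to note that $1\in A(N,z)$.
\end{proof}

The comparison of the prime factors of $Q$ with the first primes is borrowed from the classical determination of the minimal order of $\varphi$.

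\begin{proof}[Proof of Corollary~\ref{cor:M}]
Suppose that $m_d<\infty$. As above, $d\mid x_n$ implies that $m_d\mid n$. Conversely, if $m_d\mid n$ then $d$ divides $x_{m_d}=\gcd(x_{m_d},x_n)$. Thus $\{n:d\mid x_n\}$ has density $1/m_d$, and this remains true when $m_d=\infty$. By inclusion--exclusion, $M(\Pi_z)$ is the density of $\{n:\gcd(x_n,\Pi_z)=1\}$. We now apply \eqref{eq:main} with $\lceil z\rceil-1$ in place of $z$, divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Comparison with the sequence of integers}\label{sec:compare}

For larger $z$ we replace inclusion--exclusion by an injection. Exchanging primes for smaller ones is a familiar device in extremal problems about coprimality, such as those studied by Ahlswede and Khachatrian \cite{AK}. We shall also need the following classical bound, for which we include a standard argument.

\begin{lemma}\label{lem:rough}
We have $\Phi(N,z)\gg N/\log z$ for $2\leq z\leq N/2$.
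\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of positive integers with no prime factor $p\leq z$, and let $S$ be the sum of $1/m$ over $m\in\mathcal R$ with $m\leq N/(2z)$. Chebyshev's estimate $\sum_{t/2<p\leq t}\log p\gg t$, valid for $t\geq2$, gives
$$
\Phi(N,z)\log N\geq\sum_{\substack{n\in\mathcal R\\ n\leq N}}\sum_{p\mid n}\log p
=\sum_{m\in\mathcal R}\ \sum_{z<p\leq N/m}\log p\gg NS.
$$
Every positive integer is an element of $\mathcal R$ times a product of primes $p\leq z$, whence
$$
\frac S{V(z)}\geq\sum_{n\leq N/(2z)}\frac1n\geq\log\frac N{2z}.
$$
Also $S\geq1$, since $1\in\mathcal R$. It follows that $\log N\leq S\log(2z)+S/V(z)\ll S\log z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $r=\pi(z)$, let $Q$ be as in \eqref{eq:incl}, and let $\ell_1<\ell_2<\cdots$ be the primes not dividing $Q$. At most $r$ of the first $r+j$ primes divide $Q$, so that $\ell_j\leq p_{r+j}$ for all $j\geq1$. The map
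$$
\prod_{j\geq1}p_{r+j}^{a_j}\longmapsto\prod_{j\geq1}\ell_j^{a_j}
$$
therefore sends each integer counted by $\Phi(N,z)$ to an integer that is coprime to $Q$ and at most $N$. It is injective by unique factorisation, and so \eqref{eq:incl} gives $\#A(N,z)\geq\Phi(N,z)$. The second assertion now follows from Lemma~\ref{lem:rough}.
\end{proof}

\section{Primes in a SDS}\label{sec:primes}

In a SDS, coprime indices give coprime terms. Thus Theorem~\ref{thm:primes} will follow from the next result. The idea of classifying an integer by the part composed of small primes goes back to Davenport and Erd\H{o}s \cite{DE}, and the use of coprime blocks is suggested by Bettin's appendix to \cite{BV}.

\begin{lemma}\label{lem:blocks}
Let $\mathcal B\subseteq\NN$ have density $0$ and let $k\in\NN$. Then every $n$ outside a set of density $0$ has pairwise coprime divisors $d_1,\dots,d_k\notin\mathcal B$.
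\end{lemma}

\begin{proof}
For $1\leq y<w$, let $n(y,w)$ be the largest divisor of $n$ whose prime factors all lie in $(y,w]$. Let $\delta(y,w)$ be the upper density of $\{n:n(y,w)\in\mathcal B\}$. We claim that $\delta(y,w)\to0$ as $w\to\infty$, for each fixed $y$.

Let $K\geq1$ and $w\geq2$. Mertens' bound $\sum_{p\leq w}(\log p)/p\ll\log w$ implies that
$$
\sum_{n\leq N}\log n(y,w)\leq\sum_{p\leq w}\sum_{a\geq1}\frac{N\log p}{p^a}\ll N\log w.
$$
Hence the integers with $n(y,w)>w^K$ have upper density $O(1/K)$, with an absolute implied constant. Next, if $n(y,w)=b$, then $n$ is $b$ times an integer with no prime factor in $(y,w]$. The integers of this shape have density $V(w)/(bV(y))$. Therefore
$$
\delta(y,w)\ll\frac1K+\frac{V(w)}{V(y)}\sum_{\substack{b\in\mathcal B\\ b\leq w^K}}\frac1b.
$$
Since $\mathcal B$ has density $0$, partial summation shows that the sum is $o(\log w)$ for fixed $K$, while $V(w)\ll1/\log w$. The claim follows on letting $w\to\infty$ and then $K\to\infty$.

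Given $\varepsilon>0$, we may now successively choose $1=y_0<y_1<\dots<y_k$ such that $\delta(y_{i-1},y_i)<\varepsilon/k$ for $1\leq i\leq k$. The divisors $d_i=n(y_{i-1},y_i)$ are pairwise coprime, and the integers $n$ for which one of them lies in $\mathcal B$ have upper density less than $\varepsilon$. As $\varepsilon$ is arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Apply Lemma~\ref{lem:blocks} with $\mathcal B=\{n:x_n=1\}$. For $n$ outside a set of density $0$, the terms $x_{d_1},\dots,x_{d_k}$ exceed $1$ and divide $x_n$. Since $\gcd(x_{d_i},x_{d_j})=x_1=1$ for $i\neq j$, we conclude that $\omega(x_n)\geq k$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:blocks} also recovers Bettin's result \cite[Theorem~A.1]{BV}. This asserts that if $\mathcal B$ has density $0$ and contains all divisors of its elements, then for fixed $m$ the integers $bc$ with $b\in\mathcal B$ and $\omega(c)\leq m$ have density $0$. Indeed, among any $m+1$ pairwise coprime divisors of $bc$, one is coprime to $c$. It divides $b$ and so belongs to $\mathcal B$. Hence $bc$ lies in the exceptional set of the lemma for $k=m+1$.
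\end{remark}

\begin{thebibliography}{9}

\bibitem{AK}
R. Ahlswede and L. H. Khachatrian, Maximal sets of numbers not containing $k+1$ pairwise coprime integers. {\em Acta Arith.} {\bf 72} (1995), 77--100.

\bibitem{BV}
T. Browning and M. Verzobio, Strong divisibility sequences and sieve methods (with an appendix by S. Bettin). {\em Mathematika} {\bf 70} (2024), e12269. arXiv:2402.19301.

\bibitem{DE}
H. Davenport and P. Erd\H{o}s, On sequences of positive integers. {\em J. Indian Math. Soc.} {\bf 15} (1951), 19--24.

\bibitem{H}
H. Heilbronn, On an inequality in the elementary theory of numbers. {\em Proc. Cambridge Philos. Soc.} {\bf 33} (1937), 207--209.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan, {\em Multiplicative number theory I. Classical theory}. Cambridge University Press, 2007.

\bibitem{R}
H. Rohrbach, Beweis einer zahlentheoretischen Ungleichung. {\em J. reine angew. Math.} {\bf 177} (1937), 193--196.

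\bibitem{RT}
I. Z. Ruzsa and G. Tenenbaum, A note on Behrend sequences. {\em Acta Math. Hungar.} {\bf 72} (1996), 327--337.

\bibitem{ST}
C. Sanna and E. Tron, The density of numbers $n$ having a prescribed G.C.D. with the $n$th Fibonacci number. {\em Indag. Math.} {\bf 29} (2018), 972--980.

\end{thebibliography}

\end{document}
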